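\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{Thm1}{Theorem 1}
\newtheorem*{Thm2}{Theorem 2}
\newtheorem*{Thm3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{nn}[lem]{}
\newtheorem{quest}[lem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Pol}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title[Hochschild cohomology of the disc algebra]{Boundary values, outer functions and the Hochschild cohomology of the disc algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
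We decide in every degree whether the bounded Hochschild cohomology of the disc algebra, with coefficients in the algebra itself, vanishes. The third group is zero, whereas the groups in all degrees from four onwards are infinite dimensional and fail to be Hausdorff. We identify the second group with an explicit space of functions on the circle. The same results hold for $H^\infty$. As a consequence, every infinitesimal deformation of either algebra extends to a holomorphic family of associative products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a Banach algebra. Its \textit{bounded Hochschild cohomology} $\HH^\ast(B,B)$ is the cohomology of the complex of bounded multilinear maps $B\times\dots\times B\to B$ under Hochschild's differential; see \cite{He89}, \cite{Jo72} and \cite{Ka62}. Each group carries a quotient seminorm, and is Hausdorff precisely when the coboundaries form a closed subspace. Degrees two and three govern perturbations of the product. Classes in $\HH^2(B,B)$ are infinitesimal deformations, and the obstructions to extending them lie in $\HH^3(B,B)$; see \cite{Ge64}. By a theorem of Johnson \cite{Jo77} and Raeburn--Taylor \cite{RaTa77}, if both groups vanish, then every associative product close enough to the given one defines an isomorphic algebra.

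For von Neumann algebras, Kadison and Ringrose conjectured that all groups of positive degree vanish; a proof is given in the recent preprint \cite{OA26}. Algebras of analytic functions behave differently, and the basic examples are the \textit{disc algebra} $A=A(\D)$ and the algebra $H^\infty=H^\infty(\D)$. Neither has a non-zero bounded derivation into itself, so that $\HH^1$ vanishes. Johnson showed in \cite[\S 9]{Jo72} that $\HH^2(A,A)\neq0$, although the polynomial ring has no cohomology beyond degree one. The criterion above therefore does not apply, and the stability theorems of Rochberg \cite{Ro79} for $A$ and of Jarosz \cite{Ja88} for $H^\infty$ were obtained by function theory.

Later work has dealt with other coefficients and with related algebras. Choi--Heath \cite{ChHe11} described the derivations from $A$ to its dual. For the convolution algebra $\ell^1(\mathbb Z_+)$, the second cohomology group is an infinite dimensional Banach space by Dales--Duncan \cite{DaDu98}, and higher degrees are studied in \cite{Ch10} and \cite{GJW05}. For the non-commutative disc algebras, see \cite{HMW24}. To our knowledge, it has remained open for every $n\geqslant3$ whether $\HH^n(A,A)$ or $\HH^n(H^\infty,H^\infty)$ vanishes. We settle this problem in all degrees.
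\medskip

From now on, $B$ is either $A$ or $H^\infty$. We begin by identifying the group which Johnson found to be non-zero. Let $X_B$ be the space of all functions on the circle $\T$ of the form
\begin{equation}\label{eq:XB}
h=\sum_{j\geqslant0}2^{-j}k_j,\qquad\text{where $k_j\in z^{-2^j}B$ and }\sum_{j\geqslant0}|k_j|\in L^\infty(\T).
\end{equation}

\begin{Thm1}[$=$ Theorem \ref{thm:two}]
The group $\HH^2(B,B)$ is an infinite dimensional Banach space, and it is linearly isomorphic to $X_B/B$.
\end{Thm1}

Our main results concern the degrees above two. The first says that there is no room for obstructions.

\begin{Thm2}[$=$ Theorem \ref{thm:three} \& Corollary \ref{cor:deform}]
One has $\HH^3(B,B)=0$. Consequently, every bounded $2$-cocycle on $B$ is the derivative at $t=0$ of a holomorphic family $(\mu_t)$ of associative products, where $\mu_0$ is the given product.
\end{Thm2}

One might expect the vanishing to persist in higher degrees. In fact it fails in each of them.

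\begin{Thm3}[$=$ Theorem \ref{thm:high}]
For every $n\geqslant4$, the group $\HH^n(B,B)$ is not Hausdorff. In particular, it is infinite dimensional.
\end{Thm3}

Thus $\HH^n(B,B)$ vanishes if, and only if, $n\in\{1,3\}$, and it is Hausdorff if, and only if, $n\leqslant3$.
\medskip

All three proofs compare two primitives of a cocycle. The first is defined on polynomials, and is analytic but unbounded. The second is bounded, but its values are functions on $\T$ which need not be analytic. Its construction is an analytic version, with parameters, of Helemskii's proof that certain ideals of function algebras are projective; see \cite{He89}. In degree three, the difference of the two primitives splits into dyadic pieces, which we correct one at a time using outer functions as weights. This step is in the spirit of the linear constructions of Jones \cite{Jon83} and Bourgain \cite{Bo84}. From degree four onwards, a correction has to depend on which of several dyadic scales is the finest. This is ruled out by the unboundedness of the triangular projection, see Kwapie\'n--Pe\l czy\'nski \cite{KwPe70}, which we use in the form of Bennett's observation \cite{Be77} on iterated limits of Schur multipliers.
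\medskip

Section \ref{sec:prereq} fixes notation and collects some elementary tools. In Section \ref{sec:boundary} we construct primitives on the boundary. Sections \ref{sec:two}, \ref{sec:three} and \ref{sec:high} contain the proofs of Theorems 1, 2 and 3, respectively. In Section \ref{sec:several} we draw a consequence for polydiscs and pose a question. The function theory that we need is classical and can be found in \cite{Ga07}.

\section{Prerequisites on cochains and analytic polynomials}\label{sec:prereq}

\begin{nn}
We put $L=C(\T)$ if $B=A$, and $L=L^\infty(\T)$ if $B=H^\infty$. Then $B$ is a closed subalgebra of $L$. The coordinate function is denoted by $z$, and $\Pol=\C[z]$. Norms of functions are supremum norms. The notation $a\lesssim b$ means $a\leqslant Cb$ for an absolute constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

For a Banach $B$-bimodule $M$, let $C^n(B,M)$ be the space of bounded $n$-linear maps $B^n\to M$, with differential
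\begin{align*}
\delta T(f_1,\dots,f_{n+1})={}&f_1T(f_2,\dots,f_{n+1})+\sum_{i=1}^n(-1)^iT(f_1,\dots,f_if_{i+1},\dots,f_{n+1})\\
&+(-1)^{n+1}T(f_1,\dots,f_n)f_{n+1}.
\end{align*}
We call $S$ a \textit{primitive} of $\delta S$. All our bimodules are unital and symmetric. A cochain is \textit{normalised} if it vanishes whenever an argument equals $1$. Every cocycle is cohomologous to a normalised one, since the usual proof of this fact only substitutes $1$ for arguments and hence preserves boundedness.
\end{nn}

\begin{nn}\label{nn:pointwise}
Let $x\in\D$, or $x\in\overline\D$ if $B=A$. Write $\C_x$ for the bimodule given by evaluation at $x$, and $I_x$ for the ideal of functions vanishing at $x$. When $x$ is understood, we put
$$
\tilde f=f-f(x)\in I_x.
$$
A cochain $T$ with values in $B$ gives a cochain $T_x=T(-,\dots,-)(x)$ with values in $\C_x$. The differential preserves normalised cochains, so an identity between normalised $\C_x$-valued cochains may be checked on arguments in $I_x$. For such arguments the first and the last term of $\delta$ vanish.
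\end{nn}

\begin{lem}\label{lem:random}
Let $s$ be a bounded bilinear form on $B$. For finitely many $f_k,g_k\in B$,
$$
\sum_k|s(f_k,g_k)|\leqslant\|s\|\,\Big\|\sum_k|f_k|\Big\|\,\Big\|\sum_k|g_k|\Big\|.
$$
\end{lem}

\begin{proof}
After multiplying the $f_k$ by unimodular scalars, we may assume that $s(f_k,g_k)\geqslant0$. The left hand side is then the average of $s(\sum_k\pm f_k,\sum_k\pm g_k)$ over all choices of signs, the same signs being used in both sums.
\end{proof}

\begin{nn}\label{nn:der}
A bounded derivation $D\colon A\to L$ is zero, because $D(z^n)=nz^{n-1}D(z)$ for all $n$. If $D\colon H^\infty\to H^\infty$ is a bounded derivation, then dividing $\tilde f$ by $z-x$ shows that $D(f)(x)=f'(x)D(z)(x)=0$ for $x\in\D$. Hence $\HH^1(B,B)=0$.

For an $n$-linear map $U$, put $\Alt U(f_1,\dots,f_n)=\sum_\sigma\operatorname{sgn}(\sigma)U(f_{\sigma(1)},\dots,f_{\sigma(n)})$. We shall also need the following purely algebraic fact.
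\end{nn}

\begin{lem}\label{lem:poly}
Let $M$ be a symmetric $\Pol$-bimodule and $n\geqslant2$. Every $n$-cocycle $U\colon\Pol^n\to M$ is the coboundary of a multilinear map $\Pol^{n-1}\to M$, and $\Alt U=0$.
\end{lem}

\begin{proof}
Multiplication by $z\otimes1-1\otimes z$ on $\Pol\otimes\Pol$ gives a free bimodule resolution of $\Pol$ of length one, whence the first assertion. In the alternation of a coboundary, the inner terms cancel in pairs since $\Pol$ is commutative, and the two outer terms cancel since $M$ is symmetric.
\end{proof}

\begin{nn}\label{nn:smooth}
For an integer $M\geqslant1$, let $V_M$ be the de la Vall\'ee Poussin operator which multiplies $z^l$ by $2(1-l/8M)_+-(1-l/4M)_+$. These multipliers lie in $[0,1]$, equal $1$ for $l\leqslant4M$, and vanish for $l\geqslant8M$. Put
$$
\partial_Mf=M^{-1}(V_Mf)'\qquad\text{(for $f\in B$)}.
$$
Since $\|V_M\|\leqslant3$, Bernstein's inequality gives $\|\partial_M\|\leqslant24$. By density of $\Pol$, it follows that $\|\partial_Mf\|\to0$ as $M\to\infty$ for every $f\in A$. The function $M\partial_Mf-f'$ vanishes to order at least $4M$ at the origin, and therefore
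\begin{equation}\label{eq:highorder}
\delta\partial_M(f,g)\in z^{4M}B\qquad\text{(for $f,g\in B$)}.
\end{equation}
We will test cochains on the polynomials
$$
\varphi_M(x,y)=M^{-1}x\,(y^M-x^M)(y^{M-1}+y^{M-2}x+\dots+x^{M-1}).
$$
They are divisible by $x$ and homogeneous of degree $2M$, their non-zero coefficients are $\pm1/M$, and $\frac{\partial\varphi_M}{\partial y}(x,x)=Mx^{2M-1}$. For $|x|=1$ and $|y|\leqslant1$, the value $|\varphi_M(x,y)|$ is at most $M|x-y|$, and also at most $4/(M|x-y|)$. Thus
\begin{equation}\label{eq:phisum}
\sum_{j\geqslant0}|\varphi_{2^j}(x,y)|\lesssim1\qquad\text{(for $|x|=1$, $|y|\leqslant1$)}.
\end{equation}
\end{nn}

\section{Cohomology with coefficients on the boundary}\label{sec:boundary}

\begin{nn}\label{nn:functions}
For $j\geqslant0$, let $\eps_j=2^{-j}$ and $r_j=1-\eps_j$. For $r_j<|x|\leqslant1$ we define functions of $y\in\overline\D$ by putting $s=y/x$ and
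$$
\psi_j=\frac{\eps_j}{1-r_js},\qquad P_j=4\psi_j^3-3\psi_j^4,\qquad q_j=\frac{\eps_j(1-s)}{(1-r_js)^2}.
$$
We further put $v_j=q_j/q_{j-1}$ for $j\geqslant1$, and $p_j=P_j-P_{j+1}$ for $|x|>r_{j+1}$. Note that $P_0=1$ and $q_0=1-s$. The only zero of $q_j$ is a simple one at $y=x$, where $P_j$ takes the value $1$. Hence $v_j$ and $p_j/q_j$ belong to $A$. As elements of $A$, all these functions depend holomorphically on $x$.

In estimates we abbreviate
$$
d=|x-y|,\qquad\omega_j=\frac{\eps_jd}{(\eps_j+d)^2}.
$$
As $\omega_j\leqslant\min(d/\eps_j,\eps_j/d)$, we have
\begin{equation}\label{eq:omega}
\sum_{j\geqslant N}\omega_j\lesssim\min(1,\eps_N/d)\qquad\text{(for $N\geqslant0$)}.
\end{equation}
\end{nn}

\begin{lem}\label{lem:estimates}
Let $r_{j+1}\leqslant|x|\leqslant1$ and $|y|\leqslant1$. Then
$$
|q_j|\asymp\omega_j,\qquad|P_j|\lesssim\Big(\frac{\eps_j}{\eps_j+d}\Big)^3,\qquad|v_j|\lesssim1\quad(\text{if }j\geqslant1).
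$$
If moreover $|x|\geqslant r_{j+2}$, then $|p_j/q_j|\lesssim\omega_j$.
\end{lem}

\begin{proof}
We have $|x-r_jy|\geqslant\eps_j/2$ and $d-\eps_j\leqslant|x-r_jy|\leqslant d+\eps_j$. Since $|x|\geqslant1/2$, this gives $|1-r_js|\asymp\eps_j+d$, and the first three estimates follow. For the last one, observe that
$$
1-\psi_j=\frac{r_j(1-s)}{1-r_js},\qquad\psi_j-\psi_{j+1}=\frac{\eps_{j+1}(1-s)}{(1-r_js)(1-r_{j+1}s)}.
$$
Thus $|\psi_j-\psi_{j+1}|\lesssim|q_j|$, and every $t$ on the segment from $\psi_j$ to $\psi_{j+1}$ satisfies $|t|\lesssim\eps_j/(\eps_j+d)$ and $|1-t|\lesssim d/(\eps_j+d)$. The derivative of $4t^3-3t^4$ is $12t^2(1-t)$, which is therefore $O(\omega_j)$ on that segment.
\end{proof}

\begin{lem}\label{lem:division}
Let $n\geqslant2$, and let $t$ be a normalised $n$-cocycle on $B$ with values in $\C_x$. Let $q\in I_x$, and let $\kappa\colon I_x\to B$ be $B$-linear. Then the normalised cochain
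$$
s(f_1,\dots,f_{n-1})=t\big(f_1,\dots,f_{n-2},\kappa(\tilde f_{n-1}),q\big)
$$
satisfies $\delta s(f_1,\dots,f_n)=(-1)^{n-1}t(f_1,\dots,f_{n-1},\kappa(f_n)q)$ for all $f_1,\dots,f_n\in I_x$.
\end{lem}

\begin{proof}
Expand $\delta t(f_1,\dots,f_{n-1},\kappa(f_n),q)=0$. The two outer terms vanish. Since $\kappa(f_{n-1}f_n)=f_{n-1}\kappa(f_n)$, the first $n-1$ inner terms add up to $\delta s(f_1,\dots,f_n)$. The remaining term is $(-1)^nt(f_1,\dots,f_{n-1},\kappa(f_n)q)$.
\end{proof}

\begin{nn}\label{nn:gelfand}
Identify $L$ with $C(Y)$, where $Y$ is its maximal ideal space. A point $\xi\in Y$ lies over the point $x=z(\xi)$ of $\T$, and $f(\xi)=f(x)$ for $f\in A$. A cochain $T\in C^n(A,L)$ thus gives a $\C_x$-valued cochain $T_\xi$ of norm at most $\|T\|$. If $L=C(\T)$, then of course $\xi=x$.
\end{nn}

\begin{prop}\label{prop:boundary}
Let $n\geqslant2$. A normalised cocycle $T\in C^n(A,L)$ has the primitive $S\in C^{n-1}(A,L)$ given by
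\begin{equation}\label{eq:boundary}
S_\xi(f_1,\dots,f_{n-1})=(-1)^{n-1}\sum_{k\geqslant0}T_\xi\big(f_1,\dots,f_{n-2},\tilde f_{n-1}p_k/q_k,\,q_k\big).
\end{equation}
The series converges uniformly in $\xi$, and $\|S\|\lesssim\|T\|$. In particular, there is a constant $C_n$ such that every cocycle $T\in C^n(A,L)$ has a primitive of norm at most $C_n\|T\|$.
\end{prop}

\begin{proof}
Each term of the series is continuous in $\xi$. By Lemmas \ref{lem:random} and \ref{lem:estimates} and by \eqref{eq:omega}, the absolute values of the terms with $k\geqslant N$ add up to at most a constant times
$$
\|T\|\,\|f_1\|\cdots\|f_{n-2}\|\,\sup_{|y|\leqslant1}\,|f_{n-1}(y)-f_{n-1}(x)|\min(1,\eps_N/d).
$$
This proves the norm estimate. As $f_{n-1}$ is uniformly continuous, it also proves uniform convergence.

By Lemma \ref{lem:division}, the coboundary of the sum over $k<N$, including the sign, takes the value $T_\xi(f_1,\dots,f_{n-1},f_n(1-P_N))$ on arguments in $I_x$. Lemma \ref{lem:estimates} shows that $\|f_nP_N\|\to0$, so that $\delta S=T$. The last assertion follows by normalisation and the open mapping theorem.
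\end{proof}

\section{The second cohomology group}\label{sec:two}

\begin{nn}
Let $T\in C^2(B,B)$ be a cocycle. By Proposition \ref{prop:boundary} and Paragraph \ref{nn:der}, the restriction of $T$ to $A$ has a unique primitive $S\in C^1(A,L)$, which depends linearly and boundedly on $T$. We put
$$
h=S(z),\qquad\Theta(T)=h+B\ \in\ L/B.
$$
As $S(1)=T(1,1)$ and $S(zf)=zS(f)+fh-T(z,f)$, induction on the degree gives
\begin{equation}\label{eq:congruence}
S(f)-hf'\in B\qquad\text{(for $f\in\Pol$)}.
\end{equation}
Recall the space $X_B$ from \eqref{eq:XB}. It satisfies $B\subseteq X_B\subseteq L$.
\end{nn}

\begin{thm}\label{thm:two}
The map $\Theta$ induces a linear bijection $\HH^2(B,B)\to X_B/B$. The group $\HH^2(B,B)$ is an infinite dimensional Banach space.
\end{thm}

\begin{proof}
\textbf{Step 1.} We show that $h\in X_B$. For $M=2^j$, write $\varphi_M(x,y)=\sum_lc_lx^{2M-l}y^l$ and put
$$
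h_j=z^{1-2M}\sum_lc_lz^{2M-l}S(z^l)\ \in\ L.
$$
Since $\sum_llc_l=M$, it follows from \eqref{eq:congruence} that $h-2^{-j}h_j\in z^{-2^{j+1}}B$. At a point $\xi\in Y$ we have $|h_j(\xi)|=|S_\xi(\varphi_M(x,\cdot))|$, so that $\sum_j|h_j|\lesssim\|S\|$ by \eqref{eq:phisum}. The functions
$$
k_0=0,\qquad k_1=2(h-h_0),\qquad k_j=4h_{j-2}-2h_{j-1}\quad(j\geqslant2)
$$
now represent $h$ in the form \eqref{eq:XB}.
\medskip

\textbf{Step 2.} Conversely, let $h$ be as in \eqref{eq:XB}, and define
$$
S(f)=\sum_{j\geqslant0}k_j\,\partial_{2^j}f\qquad\text{(for $f\in B$)}.
$$
By Paragraph \ref{nn:smooth}, the series converges uniformly if $B=A$, and boundedly almost everywhere if $B=H^\infty$. It defines an element of $C^1(B,L)$ with $S(z)=h$. By \eqref{eq:highorder}, each $k_j\,\delta\partial_{2^j}$ has values in $B$, and hence so does $T=\delta S$. Thus $\Theta(T)=h+B$.
\medskip

\textbf{Step 3.} We determine the kernel of $\Theta$. It contains the coboundaries, by the uniqueness of $S$. Assume conversely that $h\in B$; we may take $T$ to be normalised. By \eqref{eq:congruence} and density, $S$ maps $A$ into $B$. If $B=A$, we are done. If $B=H^\infty$, put
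$$
S'(f)(x)=h(x)f'(x)-T_x\big(\tilde f/(z-x),\,z-x\big)\qquad\text{(for $f\in H^\infty$, $x\in\D$)}.
$$
This is holomorphic in $x$, and $\delta S'_x=T_x$ by Lemma \ref{lem:division}. On $A$, the difference $S'_x-S_x$ is a bounded point derivation vanishing at $z$, so it is zero. Now write $f=f(x)+gb$, where $b=(z-x)/(1-\bar xz)$ and $\|g\|\leqslant2\|f\|$. Then
$$
S'_x(f)=g(x)S_x(b)-T_x(g,b),
$$
which shows that $S'$ is a bounded cochain with values in $H^\infty$. Hence $T$ is a coboundary.
\medskip

The coboundaries are therefore the kernel of the continuous map $\Theta$, and so they are closed. Finally, $X_B$ contains all the functions $z^{-k}$, so that $X_B/B$ is infinite dimensional.
\end{proof}

\section{The third cohomology group}\label{sec:three}

\begin{thm}\label{thm:three}
One has $\HH^3(A,A)=0$ and $\HH^3(H^\infty,H^\infty)=0$.
\end{thm}

We prepare the proof by three lemmas. Fix a normalised cocycle $T\in C^3(B,B)$ with $\|T\|\leqslant1$.

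\begin{nn}\label{nn:cases}
We work on a circle $|x|=\tau$, with indices $j\leqslant N$ and with arguments from a subalgebra $B_0\subseteq B$. These data are chosen as follows.
\begin{enumerate}[\rm(I)]
\item If $B=A$, we take $N=\infty$, $\tau=1$ and $B_0=\Pol$.
\item If $B=H^\infty$, we take an arbitrary integer $N\geqslant1$, $\tau=r_{N+2}$ and $B_0=H^\infty$.
\end{enumerate}
All implied constants will be independent of $N$. We write $A_\tau$ for the disc algebra of the disc $|x|\leqslant\tau$, viewed also as an algebra of functions on the circle $|x|=\tau$.

For $f,g\in B_0$ and $r_j<|x|\leqslant\tau$, put $f^\sharp=f-f(x)-f'(x)(z-x)$ and
\begin{align*}
S_j(f,g)(x)&=\sum_{k<j}T_x\big(f,\tilde gp_k/q_k,\,q_k\big)+T_x\big(f,\tilde gP_j/q_j,\,q_j\big)&&(j\geqslant0),\\
R_j(f)(x)&=T_x\big(f^\sharp P_j/q_j,\,v_j,\,q_{j-1}\big)&&(j\geqslant1).
\end{align*}
The arguments of $T_x$ belong to $B$ and depend holomorphically on $x$. Hence these functions are continuous on the annulus $r_j<|x|\leqslant\tau$ and holomorphic in its interior. Moreover,
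$$
S_0(f,g)(x)=T_x\big(f,\tilde g/(z-x),\,z-x\big)
$$
extends to an element of $A_\tau$. In case (I), let $\sigma$ be the primitive \eqref{eq:boundary} of $T$. In case (II), let $\sigma=S_N$.
\end{nn}

\begin{lem}\label{lem:telescope}
The following hold true on the circle $|x|=\tau$.
\begin{enumerate}[\rm(1)]
\item $S_j=S_{j-1}+\delta R_j$ for $1\leqslant j\leqslant N$.
\item $\sigma_x$ is a bilinear form on $B$ with $\delta\sigma_x=T_x$ and $\|\sigma_x\|\lesssim1$.
\item In case {\rm(I)}, $S_j(f,g)\to\sigma(f,g)$ uniformly, for all $f,g\in\Pol$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\gamma=\tilde gP_j/q_j$. Using $p_{j-1}=P_{j-1}-P_j$, and then the cocycle identity at $(\tilde f,\gamma,v_j,q_{j-1})$, we get
\begin{align*}
(S_j-S_{j-1})(f,g)(x)&=T_x(\tilde f,\gamma,v_jq_{j-1})-T_x(\tilde f,\gamma v_j,q_{j-1})\\
&=-T_x(\tilde f\tilde gP_j/q_j,\,v_j,\,q_{j-1}).
\end{align*}
This equals $\delta R_j(f,g)(x)$, because $(fg)^\sharp=\tilde f\tilde g+f(x)g^\sharp+g(x)f^\sharp$. So (1) holds.

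By Lemma \ref{lem:estimates},
\begin{equation}\label{eq:lastterm}
|P_j/q_j|\lesssim\frac{\eps_j^2}{(\eps_j+d)\,d}\qquad\text{(for $r_{j+1}\leqslant|x|\leqslant1$)}.
\end{equation}
In case (I), assertion (2) is Proposition \ref{prop:boundary}. For $g\in\Pol$ we have $|\tilde g|\leqslant\|g'\|d$, so that $\|\tilde gP_j/q_j\|\lesssim\eps_j\|g'\|$. This proves (3).

In case (II), Lemma \ref{lem:division} gives $\delta\sigma_x=T_x$, since $p_0+\dots+p_{N-1}+P_N=1$. The sum over $k<N$ is bounded as in the proof of Proposition \ref{prop:boundary}. For $|y|=1$ we have $d\geqslant\eps_N/4$, so \eqref{eq:lastterm} and the maximum principle give $\|\tilde gP_N/q_N\|\lesssim\|g\|$. This bounds the last term.
\end{proof}

\begin{nn}
The cochains $R_j$ need not be bounded on the circle $|x|=\tau$. We shall instead estimate them on the smaller circles $|w|=r_{j+1}$. For $1\leqslant j\leqslant N$, $|w|=r_{j+1}$ and $|x|\leqslant1$, define $u_{w,x}\in A$ by
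$$
u_{w,x}(y)=\frac{\eps_j^3\,(y-x)}{(1-\bar wx)^2(1-\bar wy)^2}.
$$
It vanishes at $y=x$ and depends holomorphically on $x$. Both $|1-\bar wx|$ and $|1-\bar wy|$ are at least $\eps_j/2$, and their sum is at least $d/2$. Therefore
\begin{equation}\label{eq:u}
|u_{w,x}(y)|\lesssim\omega_j.
\end{equation}
For $|x|=\tau$, put
$$
a_j(x)=\eps_j+\sup\big|T_x(u_{w,x}f,\,v,\,u_{w,x}g)\big|,
$$
where the supremum is taken over $|w|=r_{j+1}$ and over all $f,v,g$ in the unit ball of $B$. As a supremum of continuous functions, $a_j$ is lower semicontinuous.
\end{nn}

\begin{lem}\label{lem:sum}
For $|x|=\tau$, one has $\sum_{1\leqslant j\leqslant N}a_j(x)\lesssim1$.
\end{lem}

\begin{proof}
For $F,G\in I_x$ and $v\in B$, the equation $\delta\sigma_x=T_x$ reads
$$
T_x(F,v,G)=\sigma_x(F,vG)-\sigma_x(Fv,G).
$$
For each $j$ in a finite set of indices, make a choice of $w,f,v,g$ as in the definition of $a_j(x)$, and take $F=u_{w,x}f$, $G=u_{w,x}g$. By \eqref{eq:u}, all four arguments of $\sigma_x$ are then pointwise $O(\omega_j)$. Lemma \ref{lem:random} and \eqref{eq:omega} bound the sum over $j$ of the absolute values, independently of the choices.
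\end{proof}

\begin{lem}\label{lem:outer}
For $1\leqslant j\leqslant N$ there is an invertible element $O_j\in A_\tau$ such that $|O_j|\leqslant a_j$ on $|x|=\tau$, and
$$
|R_j(f)(w)|\lesssim\|f\|\,|O_j(w)|\qquad\text{$($for $|w|=r_{j+1}$, $f\in B_0)$}.
$$
In case {\rm(I)}, the same estimate holds with $\eps_j\|f'\|$ in place of $\|f\|$.
\end{lem}

\begin{proof}
Let $\Pi$ denote the Poisson integral of the disc $|x|<\tau$. The function $\log a_j$ is bounded and lower semicontinuous. It is therefore an increasing pointwise limit of Lipschitz functions, and the convergence also holds in $L^1$. Since $r_{j+1}<\tau$, we may choose a Lipschitz function $\lambda\leqslant\log a_j$ with
$$
\Pi[\lambda](w)\geqslant\Pi[\log a_j](w)-1\qquad\text{(for all $|w|=r_{j+1}$)}.
$$
Let $O_j$ be the outer function with $\log|O_j|=\Pi[\lambda]$. The harmonic conjugate of a Lipschitz function is continuous, so $O_j$ is an invertible element of $A_\tau$.

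Fix $w$ with $|w|=r_{j+1}$, and form $f^\sharp$, $P_j$, $q_j$, $q_{j-1}$ and $v_j$ at the point $w$. Put $u=u_{w,w}$, which is the product of $z-w$ and an invertible element of $A$. For $|y|=1$ we have $d=|y-w|=|1-\bar wy|\geqslant\eps_j/2$, and hence
$$
|u|\asymp\eps_j/d,\qquad|q_{j-1}|\lesssim\eps_j/d,\qquad|P_j/q_j|\lesssim(\eps_j/d)^2,\qquad|f^\sharp|\lesssim\|f\|\,d/\eps_j.
$$
The last estimate uses Cauchy's inequality $|f'(w)|\leqslant2\|f\|/\eps_j$. Both $f^\sharp P_j/q_j$ and $q_{j-1}$ vanish at $w$. By the maximum principle,
$$
f^\sharp P_j/q_j=uf_1,\qquad q_{j-1}=ug_1,\qquad\text{with }f_1,g_1\in B,\quad\|f_1\|\lesssim\|f\|,\quad\|g_1\|\lesssim1.
$$
If $f$ is a polynomial, then also $|f^\sharp|\leqslant2\|f'\|d$, so that $\|f_1\|\lesssim\eps_j\|f'\|$.

Keeping $f_1$, $g_1$ and $v_j$ fixed, consider
$$
G(x)=T_x(u_{w,x}f_1,\,v_j,\,u_{w,x}g_1).
$$
Then $G\in A_\tau$ and $G(w)=R_j(f)(w)$. On the circle $|x|=\tau$ we have $|G|\lesssim\|f_1\|a_j$. As $\log|G|$ is subharmonic,
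$$
|R_j(f)(w)|\lesssim\|f_1\|\exp\Pi[\log a_j](w)\leqslant e\,\|f_1\|\,|O_j(w)|.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:three}$]
Let $1\leqslant j\leqslant N$, and let $K_\rho$ be the Poisson kernel for $\rho=r_{j+1}/\tau$. For a function $F$ which is continuous on $r_j<|x|\leqslant\tau$ and holomorphic in the interior, put
$$
\Lambda_jF(\tau e^{it})=\frac1{2\pi}\int_0^{2\pi}F(r_{j+1}e^{i\theta})K_\rho(t-\theta)\,d\theta.
$$
This operation multiplies the Laurent coefficient of $x^n$ by $\rho^{n+|n|}$, which equals $1$ for $n<0$. Hence $F-\Lambda_jF\in A_\tau$. On the circle $|x|=\tau$ we now split
$$
R_j=R_j^++R_j^-,\qquad\text{where }R_j^-(f)=O_j\cdot\Lambda_j\big(R_j(f)/O_j\big).
$$
Then $R_j^+$ has values in $A_\tau$, and $|R_j^-(f)|\lesssim\|f\|a_j$ by Lemma \ref{lem:outer}. Thus, by Lemma \ref{lem:sum},
\begin{equation}\label{eq:Rminus}
\sum_{1\leqslant j\leqslant N}|R_j^-(f)(x)|\lesssim\|f\|\qquad\text{(for $|x|=\tau$, $f\in B_0$)}.
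\end{equation}
By Lemma \ref{lem:telescope}(1), the cochain
$$
S^{(j)}=S_j-\delta(R_1^-+\dots+R_j^-)=S_0+\delta(R_1^++\dots+R_j^+)
$$
maps $B_0\times B_0$ into $A_\tau$.

In case (I), Lemma \ref{lem:outer} also gives $\|R_j^-(f)\|\lesssim\eps_j\|f'\|$. So the series $R^-(f)=\sum_jR_j^-(f)$ converges uniformly for every $f\in\Pol$. By Lemma \ref{lem:telescope}(3), the cochain $S=\sigma-\delta R^-$ on $\Pol\times\Pol$ is the pointwise norm limit of the $S^{(j)}$, and hence has values in $A$. It is bounded by Lemma \ref{lem:telescope}(2) and \eqref{eq:Rminus}, and it satisfies $\delta S=T$. Its continuous extension to $A\times A$ is the required primitive.

In case (II), the same two estimates show that $|S^{(N)}(f,g)|\lesssim\|f\|\|g\|$ and $\delta S^{(N)}=T$ on the circle $|x|=r_{N+2}$. By the maximum principle, both statements hold on the disc that it bounds. Fix a free ultrafilter on $\mathbb N$, and let $S(f,g)(x)$ be the limit of $S^{(N)}(f,g)(x)$ along it, for $x\in\D$. By Montel's theorem, $S(f,g)$ is holomorphic. Thus $S\in C^2(H^\infty,H^\infty)$ and $\delta S=T$.
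\end{proof}

\begin{cor}\label{cor:deform}
Let $\mu_0$ be the product of $B$, and let $\mu_1\in C^2(B,B)$ be a cocycle. There are $\mu_2,\mu_3,\ldots\in C^2(B,B)$ such that, for all sufficiently small $t\in\C$, the series $\sum_{k\geqslant0}t^k\mu_k$ converges in norm to an associative product on $B$.
\end{cor}

\begin{proof}
Associativity amounts to the equations
$$
\delta\mu_k(f,g,h)=\sum_{0<i<k}\big(\mu_i(\mu_{k-i}(f,g),h)-\mu_i(f,\mu_{k-i}(g,h))\big)\qquad(k\geqslant1).
$$
If they hold for all indices below $k$, then the right hand side is a $3$-cocycle; see \cite{Ge64}. By Theorem \ref{thm:three} and the open mapping theorem, we may solve them recursively with
$$
\|\mu_k\|\leqslant C\sum_{0<i<k}\|\mu_i\|\,\|\mu_{k-i}\|\qquad(k\geqslant2),
$$
where $C$ is independent of $k$. Comparison with the Catalan numbers gives $\|\mu_k\|\leqslant(4C)^{k-1}\|\mu_1\|^k$.
\end{proof}

\section{The cohomology groups of higher degree}\label{sec:high}

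\begin{thm}\label{thm:high}
For $n\geqslant4$, the coboundaries do not form a closed subspace of $C^n(B,B)$. Hence $\HH^n(B,B)$ is not Hausdorff, and it is infinite dimensional.
\end{thm}

We put $m=n-2\geqslant2$. In this section, implied constants may depend on $m$.

\begin{nn}\label{nn:alpha}
Let $Q\geqslant2$ be a power of $2$, to be fixed in Lemma \ref{lem:pairing}, and put $M_j=Q^j$ for $j\geqslant1$. Define
$$
\alpha_j=z^{1-2M_j}\partial_{M_j}\in C^1(B,L),\qquad\beta_j=\delta\alpha_j\in C^2(B,L).
$$
These cochains are bounded uniformly in $j$. The values of $\alpha_j$ lie in $z^{1-2M_j}B$, and those of $\beta_j$ lie in $z^{1+2M_j}B$, by \eqref{eq:highorder}.

For $1\leqslant i\leqslant m$, let $E_i$ be the set of positive integers congruent to $i$ modulo $m$. Put $E=E_1\times\dots\times E_m$. For $\ell\geqslant m$, let $E^\ell$ be the set of tuples in $E$ whose entries are at most $\ell$. The entries of $J=(j_1,\dots,j_m)\in E$ are distinct, and we say that $i$ \textit{leads} $J$ if $j_i$ is the largest of them. Using the cup product given by multiplication in $L$, put
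$$
\alpha_J=\alpha_{j_1}\smallsmile\dots\smallsmile\alpha_{j_m},\qquad\gamma_{J,i}=(-1)^{i-1}\alpha_{j_1}\smallsmile\dots\smallsmile\beta_{j_i}\smallsmile\dots\smallsmile\alpha_{j_m}.
$$
The Leibniz rule gives $\delta\alpha_J=\sum_i\gamma_{J,i}$. If $i$ leads $J$, then $\sum_{r\neq i}M_{j_r}\leqslant M_{j_i}$. It follows that
\begin{equation}\label{eq:leads}
\gamma_{J,i}\text{ has values in $B$ whenever $i$ leads $J$}.
\end{equation}
\end{nn}

\begin{nn}
For a function $c\colon E^\ell\to\C$, put
$$
\|c\|_\ast=\sup\Big|\sum_Jc(J)\,g_1(j_1)\cdots g_m(j_m)\Big|,
$$
the supremum being taken over all functions $g_r$ of modulus at most $1$. We denote the dual norm by $\|\cdot\|_V$. Its unit ball is the convex hull of the products $g_1(j_1)\cdots g_m(j_m)$. For fixed arguments and a fixed point of $Y$, the value of $\gamma_{J,i}$ is a product of bounded functions of the separate indices $j_1,\dots,j_m$. Therefore
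\begin{equation}\label{eq:cbound}
\Big\|\sum_{J\in E^\ell}c(J)\gamma_{J,i}\Big\|\lesssim\|c\|_\ast.
\end{equation}

Next, fix $\ell$ and consider the polynomials
$$
F_i(x,y)=\sum_{j\in E_i,\,j\leqslant\ell}\varphi_{M_j}(x,y)=\sum_{k\geqslant1}x^kF_{i,k}(y).
$$
For an $m$-linear map $U\colon\Pol^m\to L$, we define
$$
\langle U\rangle=\int_\T\ \sum_{k_1,\dots,k_m}z^{k_1+\dots+k_m}\Alt U(F_{1,k_1},\dots,F_{m,k_m}),
$$
where the integral is taken with respect to normalised Lebesgue measure. At a point $\xi\in Y$ over $x$, the integrand has the value $\Alt U_\xi(F_1(x,\cdot),\dots,F_m(x,\cdot))$.
\end{nn}

\begin{lem}\label{lem:pairing}
If $Q$ is sufficiently large, then the following hold true for all $\ell$.
\begin{enumerate}[\rm(1)]
\item $\langle U\rangle=0$ if $U$ is a cocycle, or if $U$ has values in $B$.
\item $|\langle U\rangle|\lesssim\|U\|$ if $U$ is bounded.
\item $|\langle\alpha_J\rangle-1|\leqslant1/2$ for all $J\in E^\ell$.
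\end{enumerate}
\end{lem}

\begin{proof}
If $U$ is a cocycle, then $\Alt U=0$ by Lemma \ref{lem:poly}. If $U$ has values in $B$, then the integrand lies in $zB$. This proves (1), and (2) follows from \eqref{eq:phisum}.

For $|x|=1$, put $e_{jk}=\alpha_j(\varphi_{M_k}(x,\cdot))(x)$. If $k\leqslant j$, then $V_{M_j}$ fixes $\varphi_{M_k}(x,\cdot)$, and we get $e_{jk}=x^{2M_k-2M_j}M_k/M_j$. In particular, $e_{jj}=1$. If $k>j$, then
$$
|e_{jk}|\leqslant\sum_{l<8M_j}\frac{l}{M_jM_k}\leqslant32\,\frac{M_j}{M_k}.
$$
Hence $\sum_{k\neq j}|e_{jk}|\leqslant33/(Q-1)$. The integrand of $\langle\alpha_J\rangle$ is the determinant of the $m\times m$ matrix with entries $\alpha_{j_r}(F_s(x,\cdot))(x)$. Each entry differs from that of the identity matrix by at most $33/(Q-1)$, which gives (3) for large $Q$.
\end{proof}

\begin{lem}\label{lem:ifclosed}
Assume that the coboundaries are closed in $C^n(B,B)$. Then there is a constant $C$, independent of $\ell$, with the following property. If $c,c_1,\dots,c_m$ are functions on $E^\ell$ such that $c_i(J)=c(J)$ whenever $i$ does not lead $J$, then
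$$
\Big|\sum_Jc(J)\langle\alpha_J\rangle\Big|\leqslant C\sum_{i=1}^m\|c_i\|_\ast.
$$
\end{lem}

\begin{proof}
Write $\eta=\sum_i\|c_i\|_\ast$, and put
$$
U=\sum_Jc(J)\alpha_J\in C^m(B,L),\qquad S=\sum_{i,J}c_i(J)\gamma_{J,i}\in C^{m+1}(B,L).
$$
By \eqref{eq:cbound}, we have $\|S\|=O(\eta)$. By \eqref{eq:leads}, the cochain
$$
W=S-\delta U=\sum_{i,J}\big(c_i(J)-c(J)\big)\gamma_{J,i}
$$
has values in $B$. So $\delta S=\delta W$ is a coboundary in $C^n(B,B)$, of norm $O(\eta)$. By the assumption and the open mapping theorem, it has a primitive $S'\in C^{m+1}(B,B)$ of norm $O(\eta)$.

Now $S-S'$ is a cocycle with values in $L$. By Proposition \ref{prop:boundary}, its restriction to $A$ equals $\delta U'$ for some $U'\in C^m(A,L)$ of norm $O(\eta)$. Also $W-S'$ is a cocycle with values in $B$. By Lemma \ref{lem:poly}, its restriction to $\Pol$ equals $\delta U''$ for some multilinear map $U''\colon\Pol^m\to B$. On $\Pol$ we obtain
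$$
\delta(U+U''-U')=(S-W)+(W-S')-(S-S')=0.
$$
Lemma \ref{lem:pairing} therefore gives $\langle U\rangle=\langle U'\rangle=O(\eta)$.
\end{proof}

The next lemma is the several variable form of Bennett's observation in \cite{Be77}. Fix a free ultrafilter on each of the sets $E_i$.

\begin{lem}\label{lem:limits}
Let $\pi\colon E\to\C$ be a function whose restrictions to the sets $E^\ell$ have $V$-norm at most $C$. Then the iterated limit of $\pi$ along the $m$ ultrafilters does not depend on the order in which the limits are taken.
\end{lem}

\begin{proof}
The hypothesis is preserved by fixing a variable and by pointwise limits, and hence by taking the limit in one variable. As it suffices to interchange two adjacent limits, we may assume that $m=2$.

On $E^\ell$, write $\pi(j,k)=\sum_\nu t_\nu g_\nu(j)h_\nu(k)$ with $t_\nu\geqslant0$, $\sum_\nu t_\nu\leqslant C$ and $|g_\nu|,|h_\nu|\leqslant1$. This exhibits $\pi(j,k)$ as the inner product of the vectors $(t_\nu^{1/2}g_\nu(j))_\nu$ and $(t_\nu^{1/2}\overline{h_\nu(k)})_\nu$, which have length at most $C^{1/2}$. Passing to an ultraproduct over $\ell$, we find bounded families $(\mathbf a_j)$ and $(\mathbf b_k)$ in a single Hilbert space such that $\pi(j,k)=(\mathbf a_j,\mathbf b_k)$ on all of $E$. Both iterated limits equal the inner product of the weak limits of these families.
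\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:high}$]
Suppose that the coboundaries are closed, and let $C$ be as in Lemma \ref{lem:ifclosed}. For fixed $\ell$, the tuples $(c_1,\dots,c_m)$ occurring in that lemma form a linear subspace of the space of all $m$-tuples of functions on $E^\ell$. Such a tuple determines $c$, because $m\geqslant2$. By the Hahn--Banach theorem, there are functions $\pi_1^\ell,\dots,\pi_m^\ell$ on $E^\ell$ with $\|\pi_i^\ell\|_V\leqslant C$ such that
$$
\sum_Jc(J)\langle\alpha_J\rangle=\sum_{i,J}c_i(J)\pi_i^\ell(J)
$$
for all tuples in this subspace.

Fix $J\in E^\ell$. Taking $c$ and all the $c_i$ to be the indicator function of $J$, we get $\sum_i\pi_i^\ell(J)=\langle\alpha_J\rangle$. If $i$ leads $J$, we may instead take $c_i$ to be this indicator function, and $c$ and all other $c_r$ to be zero. This gives $\pi_i^\ell(J)=0$.

Along a subsequence of the $\ell$, the functions $\pi_i^\ell$ converge pointwise to functions $\pi_i$ on $E$. These satisfy the hypothesis of Lemma \ref{lem:limits}, and by Lemma \ref{lem:pairing}(3),
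$$
\Big|\sum_{i=1}^m\pi_i(J)-1\Big|\leqslant\frac12\quad\text{for all $J$},\qquad\pi_i(J)=0\quad\text{if $i$ leads $J$}.
$$
If the limit in $j_i$ is taken first, the iterated limit of $\pi_i$ is zero. By Lemma \ref{lem:limits}, it is zero for every order. The iterated limit of $\sum_i\pi_i$ is then zero as well, which contradicts the inequality above.

Finally, a bounded operator between Banach spaces whose range has finite codimension has closed range. So $\HH^n(B,B)$ is infinite dimensional.
\end{proof}

\begin{rem}
For $n=4$ the argument can be made explicit. In Lemma \ref{lem:ifclosed}, take $c_1=0$ and $c_2(j,k)=1/(\ell(j-k))$, and let $c$ agree with $c_2$ for $j>k$ and vanish for $j<k$. Hilbert's inequality bounds $\|c_2\|_\ast$ independently of $\ell$, whereas $\sum_Jc(J)\gtrsim\log\ell$. The proof of the lemma then shows that the coboundaries
$$
\frac1\ell\sum_{(j,k)\in E^\ell}\frac{\beta_j\smallsmile\beta_k}{j-k}\ \in\ C^4(B,B)
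$$
are uniformly bounded, while the norms of their primitives in $C^3(B,B)$ grow at least like $\log\ell$.
\end{rem}

\section{Algebras in several variables}\label{sec:several}

\begin{nn}
For $k\geqslant1$, let $B_k$ be the polydisc algebra $A(\D^k)$ if $B=A$, and let it be $H^\infty(\D^k)$ if $B=H^\infty$. Write points of $\D^k$ as $(x,x')$ with $x\in\D$. A cochain $T\in C^n(B,B)$ extends to $B_k$ by
$$
\hat T(F_1,\dots,F_n)(x,x')=T\big(F_1(\cdot,x'),\dots,F_n(\cdot,x')\big)(x).
$$
This has values in $B_k$, since $x'\mapsto F_i(\cdot,x')$ is a holomorphic $B$-valued map, which is continuous on the closed polydisc if $B=A$. In the other direction, a cochain on $B_k$ may be restricted to functions of $x$ and evaluated at $x'=0$. Both operations are bounded maps of complexes, and the second is left inverse to the first. Thus $\HH^n(B,B)$ is a topological direct summand of $\HH^n(B_k,B_k)$, and Theorems \ref{thm:two} and \ref{thm:high} give the following.
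\end{nn}

\begin{cor}
For every $k\geqslant1$, the group $\HH^2(B_k,B_k)$ is infinite dimensional, and $\HH^n(B_k,B_k)$ is not Hausdorff for any $n\geqslant4$.\qed
\end{cor}

The proof of Theorem \ref{thm:three} relies on outer functions and on division by $z-x$, and it does not carry over to several variables as it stands.

\begin{quest}
Does $\HH^3(B_k,B_k)$ vanish for $k\geqslant2$? For the algebra of the unit ball in $\C^k$, what is the least degree, if any, in which the cohomology with coefficients in the algebra fails to be Hausdorff?
\end{quest}

\begin{thebibliography}{99}

\bibitem{Be77} G.~Bennett, \textit{Schur multipliers}, Duke Math. J. \textbf{44} (1977), 603--639.

\bibitem{Bo84} J.~Bourgain, \textit{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. \textbf{152} (1984), 1--48.

\bibitem{Ch10} Y.~Choi, \textit{Hochschild homology and cohomology of $\ell^1(\mathbb Z_+^k)$}, Q. J. Math. \textbf{61} (2010), 1--28.

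\bibitem{ChHe11} Y.~Choi and M.~J.~Heath, \textit{Characterizing derivations from the disk algebra to its dual}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1073--1080.

\bibitem{DaDu98} H.~G.~Dales and J.~Duncan, \textit{Second order cohomology groups of some semigroup algebras}, Banach Algebras '97, de Gruyter, Berlin, 1998, 101--117.

\bibitem{Ga07} J.~B.~Garnett, \textit{Bounded analytic functions}, Graduate Texts in Mathematics 236, Springer, New York, 2007.

\bibitem{Ge64} M.~Gerstenhaber, \textit{On the deformation of rings and algebras}, Ann. of Math. (2) \textbf{79} (1964), 59--103.

\bibitem{GJW05} F.~Gourdeau, B.~E.~Johnson and M.~C.~White, \textit{The cyclic and simplicial cohomology of $\ell^1(\mathbb N)$}, Trans. Amer. Math. Soc. \textbf{357} (2005), 5097--5113.

\bibitem{He89} A.~Ya.~Helemskii, \textit{The homology of Banach and topological algebras}, Kluwer, Dordrecht, 1989.

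\bibitem{HMW24} L.~Huang, M.~Ma and X.~Wei, \textit{Hochschild cohomology for free semigroup algebras}, arXiv:2407.14729.

\bibitem{Ja88} K.~Jarosz, \textit{$H^\infty(D)$ is stable}, J. London Math. Soc. (2) \textbf{37} (1988), 490--498.

\bibitem{Jo72} B.~E.~Johnson, \textit{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. \textbf{127} (1972).

\bibitem{Jo77} B.~E.~Johnson, \textit{Perturbations of Banach algebras}, Proc. London Math. Soc. (3) \textbf{34} (1977), 439--458.

\bibitem{Jon83} P.~W.~Jones, \textit{$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane}, Acta Math. \textbf{150} (1983), 137--152.

\bibitem{Ka62} H.~Kamowitz, \textit{Cohomology groups of commutative Banach algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 352--372.

\bibitem{KwPe70} S.~Kwapie\'n and A.~Pe\l czy\'nski, \textit{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

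\bibitem{OA26} OpenAI, \textit{Vanishing of higher bounded Hochschild cohomology}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{RaTa77} I.~Raeburn and J.~L.~Taylor, \textit{Hochschild cohomology and perturbations of Banach algebras}, J. Funct. Anal. \textbf{25} (1977), 258--266.

\bibitem{Ro79} R.~Rochberg, \textit{The disk algebra is rigid}, Proc. London Math. Soc. (3) \textbf{39} (1979), 119--129.

\end{thebibliography}

\end{document}
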